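\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\db}{\bar\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{An injectivity theorem with semipositive twist}
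\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the injectivity theorem of Esnault, Viehweg and Ambro to log canonical divisors twisted by Nakano semipositive vector bundles. The extension requires a bound on multiplicities along lc centers, and we show that this bound is sharp.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $D$ be an effective divisor on a compact complex manifold $X$, and $\cL$ a vector bundle. All cohomology classes of $\cL(D)|_D$ lift to $X$ exactly when the natural maps
$$
H^q(X,\cL)\to H^q(X,\cL(D))
$$
are injective for all $q$. Two kinds of criteria for this property have grown out of the theorems of Tankeev~\cite{Tan71} and Koll\'ar~\cite{Kol86}.

The first kind comes from Hodge theory. Suppose $X$ is algebraic, $\cL=\cO_X(L)$ and $L\sim_\R K_X+B$, where $B$ is a boundary with normal crossings support. Esnault and Viehweg~\cite[Theorem 5.1]{EV92} proved injectivity when $D$ is supported by the fractional part $\{B\}$. Ambro~\cite[Theorem 2.3]{Amb14} proved it for every $D$ supported by $B$, so that $D$ may contain lc centers. Relative versions, and versions for reducible $X$, are due to Fujino~\cite{Fuj13} and Ambro~\cite{Amb18}. These results ask for no positivity of $D$. But the difference $L-K_X-B$ has to be trivial, or semiample so that it can be absorbed into $B$.

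The second kind comes from harmonic forms, and starts with Enoki~\cite{Eno93} (see also \cite{Tak95,FM21}). Here $L-K_X-B$ only needs a metric of semipositive curvature. The log canonical case, conjectured by Fujino~\cite[Conjecture 2.21]{Fuj15}, was proved by Cao--P\u aun~\cite{CP23} and Chan--Choi--Matsumura~\cite{CCM23,CCM24}, and extended to singular metrics by Qing--Sun--Zhou~\cite{QSZ26}. In these statements a multiple of the curvature has to dominate the curvature of $\cO_X(D)$, and $D$ may contain no lc center.

It is natural to expect a common generalization: that Ambro's theorem holds whenever $L-K_X-B$ is semipositive. We show that this is true up to a bound on the multiplicities of $D$ along lc centers, and false beyond it. To a smooth semipositive metric $h$ and a submanifold $C$ we attach an {\em order} $\kappa(h,C)\in\{1,2,\ldots,\infty\}$, by a pointwise condition on the derivatives of the curvature (Definition~\ref{order}). It is always at least $1$. It is infinite if $h$ is flat, or is locally the pullback of a positive metric.

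\begin{thm}\label{main}
Let $f\colon X\to Y$ be a proper morphism from a complex manifold to a complex space. Suppose that $X$ is K\"ahler, or that $f$ is algebraic. Let $B=\sum_ib_iE_i$ be an $\R$-divisor with simple normal crossings support and $0<b_i\le 1$. Let $\cL$ be a vector bundle such that $\cL\langle -K_X-B\rangle$ has a smooth Nakano semipositive metric $h$. Let $D$ be an effective divisor supported by $B$, such that
$$
\mult_CD\le\kappa(h,C)\quad\text{for every lc center $C$ of $(X,B)$.}
$$
Then $R^qf_*\cL\to R^qf_*\cL(D)$ is injective for all $q$.
\end{thm}

For a flat metric of rank one we recover Ambro's theorem (cf.~\cite[Theorem 1.4]{Fuj13}). The result holds on simple normal crossings spaces as well (Theorem~\ref{snc}), and it implies Fujino's conjecture, in relative form and in any rank (Corollary~\ref{enoki}). Since $\kappa\ge 1$, we obtain the following form of Tankeev's theorem, with no assumption on the normal bundle.

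\begin{cor}\label{tankeev}
Let $E$ be a smooth divisor on a compact K\"ahler manifold $X$, and $F$ a Nakano semipositive vector bundle. Then the restriction
$$
H^q(X,F(K_X+2E))\to H^q(E,F(K_X+2E)|_E)
$$
is surjective for all $q$.
\end{cor}

Neither the bound nor the smoothness of the metric can be relaxed.

\begin{thm}\label{sharp}
Let $k\ge 1$. In each of the following cases there exist a nonsingular projective surface $X$, a nonsingular curve $E\subset X$ and a bundle $\cL$ with the stated properties.
\begin{itemize}
\item[1)] $\cL$ has rank one, $\cL\langle -K_X-E\rangle$ has a smooth semipositive metric $h$ with $\kappa(h,E)=k$, and $H^1(X,\cL)\to H^1(X,\cL((k+1)E))$ is not injective.
\item[2)] $\cL\langle -K_X-\frac12E\rangle$ has a Nakano semipositive metric of class $C^{k+1}$, smooth outside $E$, and $H^1(X,\cL)\to H^1(X,\cL(aE))$ is not injective for $a\gg 0$.
\end{itemize}
\end{thm}

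The closest earlier argument is that of Cao and P\u aun~\cite{CP20,CP23}. They lower the order of poles along $\{B\}$ by means of the Chern connection, and then apply a $\partial\db$-lemma. The case of Theorem~\ref{main} where $X$ is compact K\"ahler, $\cL$ has rank one, $B$ is rational and $D$ is supported by $\{B\}$ should be credited to their method. The main point here is that $D$ may contain lc centers. We pair forms with poles of arbitrary order against parallel holomorphic forms on the lc centers, using residue currents. The parallel forms are supplied by the hard Lefschetz theorem of \cite{Eno93,Tak95,DPS01,Wu19}. The induction on the codimension of lc centers is modelled on~\cite{CCM23,CCM24}.

Section 1 introduces the order of a metric and the residue integrals. Section 2 constructs the pairing. Theorem~\ref{main} is proved in Section 3, and Section 4 treats singular log varieties. Section 5 contains the examples of Theorem~\ref{sharp}. Two problems which we could not settle are stated in Section 6.


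\section{Preliminaries}

\subsection{Conventions}

We work over $\C$. A proper morphism $f\colon X\to Y$ is called {\em K\"ahler} if, locally over $Y$, the irreducible components of $X$ are K\"ahler manifolds.

Until Theorem~\ref{snc}, $X$ is a manifold of dimension $n$, and $\Sigma=\sum_{i\in I}E_i$ is a finite sum of smooth divisors with normal crossings. In local coordinates $E_i=(z_i=0)$, and we set $z_i=1$ if $E_i$ misses the chart. Let $B=\sum_ib_iE_i$ with $0\le b_i\le 1$. Denote
$$
I_1=\{i;\,b_i=1\},\qquad S=\sum_{i\in I_1}E_i,\qquad \Delta=B-S=\sum_ic_iE_i .
$$
Thus $0\le c_i<1$. For $J\subseteq I$ set $E_J=\cap_{i\in J}E_i$, with $E_\emptyset=X$. The lc centers of $(X,B)$ are the components of the $E_J$ with $\emptyset\ne J\subseteq I_1$.

\subsection{Semipositive metrics}

Let $\cL$ be a vector bundle and $T=\sum r_jT_j$ a real combination of line bundles. A {\em metric $h$ on $\cL\langle -T\rangle$} is given in local holomorphic frames by the matrices $h=h_\cL\prod h_{T_j}^{-r_j}$, where $h_\cL,h_{T_j}$ are hermitian metrics. These are smooth unless we say otherwise. On a singular space, smooth means locally induced from an ambient manifold. Set $\vartheta_a=h^{-1}\partial h/\partial z_a$. The Nakano form on $T_X\otimes\cL$ is
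$$
\theta(\tau,\tau')=-\sum_{a,c}h\Big(\frac{\partial\vartheta_a}{\partial\bar z_c}x_a,x'_c\Big),\qquad
\tau=\sum_a\frac{\partial}{\partial z_a}\otimes x_a,\quad \tau'=\sum_c\frac{\partial}{\partial z_c}\otimes x'_c .
$$
We call $h$ {\em semipositive} ({\em positive}, {\em flat}) if $\theta\ge 0$ ($\theta>0$, $\theta=0$) on the nonsingular locus. If $L\sim_\R T$, then $\cO_X(L)\langle -T\rangle$ has a flat metric.

\begin{defn}\label{order}
Let $h$ be semipositive and $C\subseteq X$ a submanifold. The {\em order} $\kappa(h,C)$ is the supremum of the integers $k$ with the following property: if $x\in C$ and $\tau=\sum_a\frac{\partial}{\partial z_a}\otimes x_a\in T_{C,x}\otimes\cL_x$ satisfies $\theta(\tau,\tau)=0$, then
\begin{equation}\label{jet}
\sum_a\frac{\partial^{|\alpha|}\vartheta_a}{\partial\bar z^\alpha}(x)\,x_a=0\qquad\text{for }1\le|\alpha|\le k .
\end{equation}
\end{defn}

The derivatives are taken in all directions of $X$. A change of frames conjugates $\sum\vartheta_adz_a$ by a holomorphic matrix and adds a holomorphic term. So the definition depends neither on frames nor on coordinates.

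\begin{lem}\label{kappa}
We have $\kappa(h,C)\ge 1$. If $h$ is flat, or is locally the pullback of a positive metric by a holomorphic map, then $\kappa(h,C)=\infty$.
\end{lem}

\begin{proof}
By Cauchy--Schwarz, $\theta(\tau,\tau)=0$ implies $\theta(\tau,\cdot)=0$ on $T_{X,x}\otimes\cL_x$. This is \eqref{jet} for $k=1$. If $h$ is flat, the $\vartheta_a$ are holomorphic. Let $h=g^*h'$ with $h'$ positive. Then $\vartheta_a=\sum_b(\vartheta'_b\circ g)\,\partial g_b/\partial z_a$, and $\theta(\tau,\tau)=0$ means $\sum_a(\partial g_b/\partial z_a)(x)x_a=0$ for all $b$. Antiholomorphic derivatives act only on $\vartheta'_b\circ g$, so \eqref{jet} holds for all $k$.
\end{proof}

The inequality $\kappa\ge1$ is related to Koike's study~\cite{Koi20} of the first order obstruction to flatness of a semipositive line bundle near a submanifold.

\subsection{Residue integrals}

We recall the normal crossings case of the currents of Coleff and Herrera~\cite{CH78}, defined by analytic continuation and with fractional weights. A smooth form on $X\setminus\Sigma$ is {\em admissible} if near each point of $X$ it is a finite sum of terms
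\begin{equation}\label{term}
g\cdot\prod_i|z_i|^{-2c_i}z_i^{-a_i}\bar z_i^{-e_i},
\end{equation}
where $g$ is a smooth form, $a_i,e_i\ge 0$ are integers, and $e_i=0$ whenever $c_i=0$. This class is stable under $\db$. Let $s_i$ be the canonical section of $\cO_X(E_i)$, measured in some smooth metric. For $\lambda\in\C^I$ and a sequence $J=(i_1,\ldots,i_j)$ of distinct indices, set
$$
|s|^{2\lambda}=\prod_i|s_i|^{2\lambda_i},\qquad \eta_i=\lambda_i\db\log|s_i|^2,\qquad \eta_J=\eta_{i_1}\wedge\cdots\wedge\eta_{i_j}.
$$

\begin{lem}\label{res}
Let $\varphi$ be admissible of type $(n,n-j)$, vanishing outside a compact subset of $X$. The integral $\int|s|^{2\lambda}\eta_J\wedge\varphi$, defined for $\re\lambda_i\gg0$, extends meromorphically to $\C^I$ and is holomorphic at $0$. Its value at $0$, denoted $\oint_J\varphi$, does not depend on the metrics. Moreover:
\begin{itemize}
\item[1)] $\oint_J\varphi=0$ if $c_i>0$ for some $i\in J$. The same holds if $\varphi$ is locally a sum of terms \eqref{term}, each of which has, for some $i\in J$, either $a_i=0$ or $g$ in the ideal $(\bar z_i,d\bar z_i)$.
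\item[2)] $\oint_J\db\psi=-\sum_{i\notin J}\oint_{(J,i)}\psi$, for $\psi$ as above of type $(n,n-j-1)$.
\item[3)] Let $i\notin J$ and $c_i=0$. If $\psi=\frac{dz_i}{z_i}\wedge\psi'$ locally, with $a_i=0$ in $\psi'$, then $\oint_{(i,J)}\psi=(-1)^j2\pi\sqrt{-1}\oint_J\psi'|_{E_i}$, the right side being computed on $E_i$.
\item[4)] $\oint_\emptyset\varphi=\int\varphi$ if all $a_i,e_i$ vanish.
\end{itemize}
\end{lem}

\begin{proof}
In one variable, let $\alpha=\lambda-c-a$ and $\beta=\lambda-c-e$, with $0\le c<1$ and $a,e$ integers. For $\re\lambda\gg 0$ and $N\ge1$,
$$
z^\alpha\bar z^\beta=\frac{\partial_{\bar z}^N(z^\alpha\bar z^{\beta+N})}{(\beta+1)\cdots(\beta+N)}
=\frac{\partial_z^N(z^{\alpha+N}\bar z^\beta)}{(\alpha+1)\cdots(\alpha+N)} .
$$
So this distribution extends meromorphically in $\lambda$. It is holomorphic at $0$ unless $c=0$, $a>0$ and $e>0$, and in that case the pole is at most simple.

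By a partition of unity, we may suppose $\varphi$ is a single term \eqref{term} in a chart. There $\eta_i=\lambda_i(d\bar z_i/\bar z_i+\text{a smooth form})$. The integral becomes a sum of tensor products of one-variable distributions, applied to test forms which are entire in $\lambda$. For $i\notin J$ the $i$-th factor is $z_i^{\alpha_i}\bar z_i^{\beta_i}$, which is holomorphic at $0$ by admissibility. For $i\in J$ it is $\lambda_iz_i^{\alpha_i}\bar z_i^{\beta_i}$ or $\lambda_iz_i^{\alpha_i}\bar z_i^{\beta_i-1}d\bar z_i$. Both are holomorphic at $0$, and the first vanishes there. The value of the second is killed by $\bar z_i$ and $d\bar z_i$, and it is zero unless $c_i=0$ and $a_i>0$. This proves the first assertions, together with 1) and 4). Statement 3) follows because $\lambda|z|^{2\lambda-2}$ has value $\pi\delta_0$ at $\lambda=0$. For 2), apply Stokes' formula to $|s|^{2\lambda}\eta_J\wedge\psi$ for $\re\lambda_i\gg0$, and continue analytically.
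\end{proof}


\section{Parallel forms}

Let $f\colon X\to Y$ be proper, K\"ahler or algebraic, and let $h$ be a semipositive metric on $\cL\langle -K_X-B\rangle$. Write
$$
\cL=F(K_X+S).
$$
The matrices $h\prod_i|z_i|^{-2c_i}$ define a Nakano semipositive metric $h_F$ on $F$, outside $\Supp\Delta$. The $(1,0)$-part of its Chern connection is
$$
\nabla=\partial+\sum_a\vartheta_adz_a-\sum_ic_i\frac{dz_i}{z_i}.
$$
For $F$-valued forms set $\{\alpha\otimes x,\alpha'\otimes x'\}=h_F(x,x')\,\alpha\wedge\overline{\alpha'}$. Then $\db\{u,v\}=\{\db u,v\}+(-1)^{\deg u}\{u,\nabla v\}$.

Our problem is local on $Y$. So we replace $Y$ by a ball in $\C^N$, write $f=(f_1,\ldots,f_N)$, and work with germs along $f^{-1}(0)$. Denote $X_r=\{|f|<r\}$, $R=\cO_{\C^N,0}$ and $H^q(\cG)=(R^qf_*\cG)_0$.

\begin{defn}
For $J\subseteq I_1$, let $P^p(E_J)$ be the space of germs of holomorphic $F$-valued $p$-forms $v$ on $E_J$ such that $\nabla v=0$ outside $\Supp\Delta$, and $df_l\wedge v=0$ for all $l$. Both equations are taken on $E_J$. Set $P^p_j=\oplus_{|J|=j}P^p(E_J)$.
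\end{defn}

Each $P^p(E_J)$ is an $R$-submodule of $H^0(\Omega^p_{E_J}\otimes F)$, hence finitely generated. Fix an order on $I_1$, and view its subsets as increasing sequences. Pullback of forms defines an $R$-linear map
$$
\delta\colon P^p_j\to P^p_{j+1},\qquad (\delta v)_{J'}=-\sum_{J'=J\sqcup\{i\}}\operatorname{sign}(J,i)\,v_J|_{E_{J'}},
$$
where $\operatorname{sign}(J,i)$ is the sign of the permutation which sorts $(J,i)$.

\subsection{The pairing}

Let $\cI_J$ be the ideal of smooth forms locally generated by $z_i,dz_i$ for $i\in J$. Two local holomorphic extensions of $v_J\in P^p(E_J)$ to $X$ are congruent modulo $\cI_J$. By a partition of unity, there is a smooth $F$-valued $(p,0)$-form $\tilde v_J$ on $X$ which is locally congruent to them.

Let $D=\sum_id_iE_i$ be effective. We view a smooth $(0,q)$-form $u$ with values in $\cL(D)$ as an $F$-valued $(n,q)$-form with poles along $S+D$. For $v\in P^p_j$ and $p+q+j=n$, define a germ of distribution $\Lambda(u,v)$ at $0\in\C^N$ by
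$$
\Lambda(u,v)(\chi)=\sum_{|J|=j}\oint_J(\chi\circ f)\{u,\tilde v_J\}.
$$
It does not depend on the $\tilde v_J$, by Lemma~\ref{res}.1). It does not change if $D$ is enlarged.

\begin{lem}\label{key}
Suppose $\mult_CD\le\kappa(h,C)$ for every lc center $C$. Let $v\in P^p_j$, and suppose $v_J|_{E_J\cap E_i}=0$ whenever $b_i=0<d_i$. Then
$$
\Lambda(\db w,v)=\Lambda(w,\delta v)
$$
for every smooth $(0,n-p-j-1)$-form $w$ with values in $\cL(D)$.
\end{lem}

\begin{proof}
We may suppose $v=v_J$ has a single component. Apply Lemma~\ref{res}.2) to $\psi=(\chi\circ f)\{w,\tilde v\}$. By Lemma~\ref{res}.1), $\oint_{(J,i)}\psi$ vanishes for $0<b_i<1$. It also vanishes for $b_i=0$, since then either $w$ has no pole along $E_i$, or $\tilde v\in\cI_{J\cup\{i\}}$. For $i\in I_1$, the form $\tilde v$ serves as an extension of $v|_{E_J\cap E_i}$. Therefore $\oint_J\db\psi=\Lambda(w,\delta v)(\chi)$. On the other hand,
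$$
\db\psi=(\chi\circ f)\{\db w,\tilde v\}\pm\sum_l\Big(\frac{\partial\chi}{\partial\bar y_l}\circ f\Big)\{w,df_l\wedge\tilde v\}\pm(\chi\circ f)\{w,\nabla\tilde v\},
$$
where $y_l$ are the coordinates of $\C^N$. The middle terms are killed by $\oint_J$, since $df_l\wedge\tilde v\in\cI_J$. It remains to show the same for the last term. This is clear if $J=\emptyset$.

Let $J\ne\emptyset$. We work in a chart centered on a component $C$ of $E_J$, and set $k=\mult_CD=\sum_{i\in J}d_i$. Since $\nabla$ preserves $\cI_J$, up to poles along $\Delta$, we may take for $\tilde v$ the pullback of $v$ by the projection which forgets the coordinates $z_J=(z_i)_{i\in J}$. Among the coefficients of $\nabla$ only the $\vartheta_a$ depend on $z_J$. As $\nabla v=0$ on $E_J$, we obtain
$$
\nabla\tilde v\equiv\rho:=\sum_{a\notin J}dz_a\wedge(\vartheta_a-\vartheta_a|_{z_J=0})\,\tilde v\pmod{\cI_J}.
$$
For a multi-index $K$ of length $p+1$, let $x_a^K$ be the coefficient of $dz_K$ in $dz_a\wedge v$. Set $\tau^K=\sum_{a\notin J}\frac{\partial}{\partial z_a}\otimes x^K_a$, a tensor tangent to $C$. Differentiating the equation $\nabla v=0$ gives
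\begin{equation}\label{null}
\sum_{a\notin J}\frac{\partial\vartheta_a}{\partial\bar z_c}\,x^K_a=0\quad\text{on $C$, for all }c\notin J .
\end{equation}
Hence $\theta(\tau^K,\tau^K)=0$. Since $k\le\kappa(h,C)$, condition \eqref{jet} shows that the derivatives of $\rho$ of order at most $k$ in the variables $\bar z_J$ vanish on $C$. By Taylor's formula, $\rho$ lies in the ideal generated by the $z_i$ $(i\in J)$ and the monomials $\bar z_J^\alpha$ with $|\alpha|=k+1$.

Thus each term of $\{w,\rho\}$ carries a factor $\bar z_i$ with $i\in J$, or a factor $z_J^\alpha$ with $|\alpha|=k+1$. In the second case $\alpha_i\ge d_i+1$ for some $i\in J$, and this cancels the pole of $w$ along $E_i$. Lemma~\ref{res}.1) applies in both cases.
\end{proof}

\subsection{Hard Lefschetz}

Suppose for the moment that $S=0$, and let $p+q=n$. By Lemma~\ref{key} with $D=0$, the formula
$$
\langle[u],v\rangle=f_*\{u,v\}
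$$
defines a pairing of $H^q(F(K_X))$ with $P^p(X)$, with values in germs of measures. The next result is a variant of theorems of Takegoshi~\cite{Tak95}, Demailly--Peternell--Schneider~\cite{DPS01} and Wu~\cite{Wu19}. We adapt their argument.

\begin{thm}\label{HL}
Let $S=0$. There exist an $R$-linear isomorphism $\ell\colon P^p(X)\to H^q(F(K_X))$ and a K\"ahler form $\omega$, defined outside a nowhere dense analytic subset, such that
$$
\langle\ell v,v'\rangle=f_*\big(\langle v,v'\rangle_{\omega,h_F}dV_\omega\big).
$$
\end{thm}

\begin{proof}
{\em K\"ahler case.} Let $\omega$ be a K\"ahler form on $X$. Set $\ell v=[\gamma\,\omega^q\wedge v]$, where $\gamma=(\sqrt{-1})^{p^2}/q!$. The formula holds, and it shows that $\ell$ is injective.

Let $u$ be a smooth $\db$-closed $F$-valued $(n,q)$-form, defined near the closure of $X_r$. Choose a complete K\"ahler form $\omega'$ on $U=X_r\setminus\Sigma$, with Poincar\'e growth along $\Sigma$. Compact subsets of $X_r$ have finite volume for $\omega+\omega'$. For $0\le\epsilon\le1$, let $\|\cdot\|_\epsilon$ be the $L^2$ norm on $U$ defined by
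$$
\omega_\epsilon=\omega+\epsilon\omega',\qquad h'=h_Fe^{-|f|^2}.
$$
This norm decreases with $\epsilon$ on $(n,q)$-forms, and increases with $\epsilon$ on $(p,0)$-forms. Since $c_i<1$, we have $\|u\|_0<\infty$.

For $\epsilon>0$, let $u_\epsilon$ be the projection of $u$ to the orthogonal complement of $\db C_c^\infty(U)$. Then $\db u_\epsilon=\db^*u_\epsilon=0$, so $u_\epsilon$ is smooth. Let $\nabla'$ be the $(1,0)$-connection of $h'$. For $(n,q)$-forms $\phi$ with compact support, the Bochner--Kodaira--Nakano identity~\cite[Chapter VII]{Dem} reads
$$
\|\db\phi\|^2+\|\db^*\phi\|^2=\|{\nabla'}^*\phi\|^2+\int\langle\sqrt{-1}\,\Theta_{h'}\Lambda_{\omega_\epsilon}\phi,\phi\rangle\,dV_{\omega_\epsilon},
$$
and the last integrand is non-negative. As $\omega_\epsilon$ is complete, we may apply this to cutoffs of $u_\epsilon$ and pass to the limit. Both terms on the right then vanish for $u_\epsilon$.

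Write $u_\epsilon=\gamma\,\omega_\epsilon^q\wedge v_\epsilon$, so that $v_\epsilon$ is the Hodge dual of $u_\epsilon$. The equations ${\nabla'}^*u_\epsilon=0$ and $\db^*u_\epsilon=0$ become $\db v_\epsilon=0$ and $\nabla'v_\epsilon=0$. The weight $e^{-|f|^2}$ contributes $\sum_l|df_l\wedge v_\epsilon|^2$ to the curvature term. Hence $df_l\wedge v_\epsilon=0$, and so $\nabla v_\epsilon=0$. Furthermore
$$
\|v_\epsilon\|_0\le\|v_\epsilon\|_\epsilon=\|u_\epsilon\|_\epsilon\le\|u\|_0 .
$$
Since $h_F$ dominates a smooth metric, the $v_\epsilon$ extend holomorphically to $X_r$. Along a sequence $\epsilon\to0$ they converge locally uniformly, to some $v\in P^p(X)$.

Let $\beta$ be a smooth $\db$-closed $F^\vee$-valued $(0,p)$-form with compact support in $X_r$. It is bounded for $\omega_\epsilon$ and the dual of $h'$, hence square integrable. Therefore $\int u\wedge\beta=\int u_\epsilon\wedge\beta$. By dominated convergence,
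$$
\int(u-\gamma\,\omega^q\wedge v)\wedge\beta=0 .
$$
The space $H^q(X_r,F(K_X))$ is Hausdorff, because $X_r$ is proper over a Stein space \cite[Lemma II.1]{Pri71}. Serre duality gives $[u]=\ell v$.

{\em Algebraic case.} By the theorems of Chow and Hironaka, there is a projective birational morphism $\mu\colon X'\to X$ with $X'$ nonsingular and quasi-projective, and $\mu^{-1}(\Sigma)$ a simple normal crossings divisor. Set $F'=\mu^*F(-\lfloor\mu^*\Delta\rfloor)$ and $\Delta'=\{\mu^*\Delta\}$. Since $(X,\Delta)$ is klt, relative Kawamata--Viehweg vanishing gives $R\mu_*F'(K_{X'})=F(K_X)$. So it is enough to show that $\mu^*$ identifies $P^p(X)$ with $P^p(X')$.

Elements of $P^p(X')$ descend to $X$ by Hartogs' theorem. Conversely, let $v\in P^p(X)$. Then $\sum c_i\frac{dz_i}{z_i}\wedge v$ is locally bounded, so $v$ restricts to zero on each component of $T=\lceil\Delta\rceil$. Thus $v$ is a section of $\Omega^p_X(\log T)\otimes F(-T)$. Let $T'$ be the reduced inverse image of $T$. Then $\mu^*v$ is a section of $\Omega^p_{X'}\otimes\mu^*F(T'-\mu^*T)$. Since $\lfloor\mu^*\Delta\rfloor\le\mu^*T-T'$, it belongs to $P^p(X')$.
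\end{proof}

We return to arbitrary $S$. Denote
$$
G_J=F|_{E_J}(K_{E_J}),\qquad G_j=\oplus_{J\subseteq I_1,|J|=j}\,G_J .
$$
Apply Theorem~\ref{HL} to each $(E_J,\Delta|_{E_J})$. We obtain isomorphisms $\ell\colon P_j^p\to H^{n-j-p}(G_j)$, and a hermitian form
$$
(v,v')=\sum_J\langle\ell v_J,v'_J\rangle
$$
on $P^p_j$, with values in germs of measures. It is $R$-linear in $v$, and $(v,v)$ is a positive measure which vanishes only if $v=0$.

\begin{lem}\label{ss}
If $T$ is a self-adjoint $R$-linear endomorphism of $P^p_j$, then $P^p_j=\Ker T\oplus\im T$.
\end{lem}

\begin{proof}
Choose generators $e_1,\ldots,e_m$, and lift $T$ to a matrix $t$ of holomorphic functions near $0$. Set $\nu=\sum_a(e_a,e_a)$ and write $(e_a,e_b)=Q_{ab}\,\nu$. For $\nu$-almost every $y$, the hermitian form $Q(y)$ on $\C^m$ is semipositive and $t(y)$ is symmetric for it. So $t(y)$ induces on $\C^m/\Ker Q(y)$ a diagonalizable operator with real eigenvalues.

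The germ $\nu$ is the image under $f$ of absolutely continuous measures on finitely many connected manifolds $C$. Let $\Phi$ be the finite set of real numbers $\alpha$ such that $\det(t\circ f-\alpha)$ vanishes identically on some $C$. Outside a proper analytic subset of $C$, the eigenvalues of $t\circ f$ are locally holomorphic functions. A non-constant holomorphic function is real only on a null set. So for $\nu$-almost every $y$, the real eigenvalues of $t(y)$ belong to $\Phi$. It follows that $\prod_{\alpha\in\Phi}(T-\alpha)e_a$ has norm zero, for all $a$. Thus $T$ is killed by a polynomial with constant coefficients and simple roots.
\end{proof}


\section{Injectivity for normal crossings pairs}

We keep the notation of Section 2. Condition b) below is void if $D$ is supported by $B$, so the next result contains Theorem~\ref{main}. The extra generality is used in Section 4.

\begin{thm}\label{inj}
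Let $D=\sum_id_iE_i$ be an effective divisor. Suppose that
\begin{itemize}
\item[a)] $\mult_CD\le\kappa(h,C)$ for every lc center $C$ of $(X,B)$;
\item[b)] if $b_i=0<d_i$, then $R^qf_*G_J\to R^qf_*G_J(E_i)$ is injective for all $q$ and all $J\subseteq I_1$.
\end{itemize}
Then $R^qf_*\cL\to R^qf_*\cL(D)$ is injective for all $q$.
\end{thm}

\begin{proof}
Fix a locally finite Stein covering of $X$, with a partition of unity $(\rho_\alpha)$. For a coherent sheaf $\cG$, let $(C^\bullet(\cG),d)$ be the direct limit, as $r\to0$, of the \v Cech complexes of the induced coverings of $X_r$. It is exact in $\cG$ and computes $H^\bullet(\cG)$. For a vector bundle, the map
$$
u\mapsto\sum\rho_{\alpha_0}\db\rho_{\alpha_1}\wedge\cdots\wedge\db\rho_{\alpha_q}\otimes u_{\alpha_0\ldots\alpha_q}
$$
is a quasi-isomorphism to the Dolbeault complex. Through it, we apply $\Lambda$ to cochains.

Let $W_j\subseteq\cL$ be the sum of the subsheaves $F(K_X+\sum_{i\in J}E_i)$, for $J\subseteq I_1$ with $|J|\le j$. Then $W_{-1}=0$, $W_n=\cL$, and Poincar\'e residues give exact sequences
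$$
0\to W_{j-1}\to W_j\stackrel{\Res}{\longrightarrow}G_j\to0 .
$$
By parts 1), 3) and 4) of Lemma~\ref{res},
\begin{equation}\label{top}
\Lambda(u,v)=\pm(2\pi\sqrt{-1})^j\sum_Jf_*\{\Res_Ju,v_J\}\qquad\big(u\in C^q(W_j),\ v\in P_j^{n-j-q}\big),
\end{equation}
with a sign which depends only on $j$ and $q$.

{\em Step 1: the adjoint of $\delta$.} Let $p=n-j-q$. The Gysin map $g\colon H^{q-1}(G_{j+1})\to H^q(G_j)$ is defined as follows. Lift a cocycle representing $\xi$ to $w\in C^{q-1}(W_{j+1})$. Then $dw\in C^q(W_j)$, and $g\xi=[\Res dw]$. By \eqref{top} and Lemma~\ref{key} with $D=0$,
$$
\langle g\xi,v\rangle=\pm2\pi\sqrt{-1}\,\langle\xi,\delta v\rangle\qquad(v\in P^p_j).
$$
So $\delta\colon P^p_j\to P^p_{j+1}$ has an adjoint $\delta^*$, which is a non-zero constant multiple of $\ell^{-1}g\ell$. We have $\Ker\delta^*\delta=\Ker\delta$. Lemma~\ref{ss} gives $P^p_j=\Ker\delta+\im\delta^*$, and the two summands are orthogonal. Consequently, {\em a class in $H^q(G_j)$ which pairs to zero with $\Ker\delta$ lies in the image of $g$.}

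{\em Step 2: condition} b). Let $b_i=0<d_i$ and $J\subseteq I_1$. Apply Step 1 to the manifold $E_J$, with boundary $(E_i+\Delta)|_{E_J}$ and bundle $G_J(E_i)$. Its Gysin maps vanish by b). Hence so do their adjoints, that is, every $v\in P^p(E_J)$ restricts to zero on $E_J\cap E_i$. So Lemma~\ref{key} applies to $D$ and to all $v$.

{\em Step 3: descent along $W$.} Consider a class in the kernel of $H^q(\cL)\to H^q(\cL(D))$. Suppose it is represented by a cocycle $u\in C^q(W_j)$, with $j\ge0$. Write $u=dw_0$ with $w_0\in C^{q-1}(\cL(D))$. For $v\in P_j^{n-j-q}$ with $\delta v=0$, Lemma~\ref{key} gives
$$
\Lambda(u,v)=\Lambda(w_0,\delta v)=0 .
$$
By \eqref{top} and Step 1, there exists $w\in C^{q-1}(W_{j+1})$ such that $dw\in C^q(W_j)$ and $[\Res(u-dw)]=0$. Then $u-dw$ is cohomologous to a cocycle of $W_{j-1}$, and it represents the same class of $H^q(\cL)$ as $u$. Starting from $j=n$ we arrive at $W_{-1}=0$. So the class is zero.
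\end{proof}

Now let $X$ be a reduced complex space with smooth irreducible components $X_a$. Suppose that near each point
$$
X=(z_0\cdots z_r=0)\subset\C^{n+1},\quad B=\sum_{i>r}b_i(z_i=0)|_X,\quad D=\sum_{i>r}d_i(z_i=0)|_X,
$$
with $0\le b_i\le1$, and $D$ effective and supported by $B$. Write $(K_X+B)|_{X_a}=K_{X_a}+B_a$, and suppose each $B_a$ has simple normal crossings support.

\begin{thm}\label{snc}
Let $f\colon X\to Y$ be proper, K\"ahler or algebraic. Let $h$ be a semipositive metric on $\cL\langle-K_X-B\rangle$. Suppose $\mult_C(D|_{X_a})\le\kappa(h|_{X_a},C)$ for all $a$ and all lc centers $C$ of $(X_a,B_a)$. Then $R^qf_*\cL\to R^qf_*\cL(D)$ is injective for all $q$.
\end{thm}

\begin{proof}
Write $\cL=F(K_X+\lfloor B\rfloor)$. In place of the $E_J$ we use the manifolds $C$ which are either some $X_a$, or an lc center of some $(X_a,B_a)$. Locally, $C$ is the intersection of a set $J$ of coordinate hyperplanes, at least one of which is a branch of $X$. The branches of $X$ and $B$ through $C$ are not permuted by monodromy along $C$, so we may order them.

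In a chart we have $K_X=(K_{\C^{n+1}}+X)|_X$. Give the branches of $X$ coefficient $1$, and extend $F$, $h$ and the forms attached to \v Cech cochains to the ambient space. These forms have at most simple poles along $X$. By Lemma~\ref{res}.3), $\oint_J$ equals $\pm2\pi\sqrt{-1}\oint_{J\setminus a}$, computed on any branch $X_a$ with $a\in J$. The sign depends only on the order of $J$. So $\Lambda$ is independent of charts and extensions, and Lemma~\ref{key} for a form on $C$ follows from the same lemma on a component $X_a\supseteq C$.

The ambient filtrations induce a filtration $0=W_0\subseteq\cdots\subseteq W_{n+1}=\cL$, where $W_j/W_{j-1}$ is the sum of the sheaves $F|_C(K_C)$ with $\dim C=n+1-j$. Formula \eqref{top} is local, so it still holds. Theorem~\ref{HL} and Lemma~\ref{ss} involve only the manifolds $C$. Steps 1 and 3 above now apply without change.
\end{proof}

For flat $h$ of rank one and algebraic $f$, this is Fujino's theorem \cite[Theorems 1.1 and 6.1]{Fuj13}.

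\subsection{Applications}

Corollary~\ref{tankeev} is the case $B=D=E$ and $\cL=F(K_X+E)$ of Theorem~\ref{main}, in view of Lemma~\ref{kappa}. The formulation in terms of open subsets is as follows.

\begin{cor}
Let $X$ be a proper nonsingular variety, and $B,\cL,h$ as in Theorem~\ref{main}. Let $Z$ be a union of components of $B$, such that $\kappa(h,C)=\infty$ for all lc centers $C\subseteq Z$. Then the restriction $H^q(X,\cL)\to H^q(X\setminus Z,\cL)$, in the Zariski topology, is injective for all $q$.
\end{cor}

\begin{proof}
The target is $\varinjlim_mH^q(X,\cL(mZ))$, and Theorem~\ref{main} applies to each $mZ$.
\end{proof}

\begin{cor}[Extension from the non-lc locus]
Let $f,B,\cL,h$ be as in Theorem~\ref{main}, but with arbitrary coefficients $b_i>0$. Set $N=\sum_i(\lceil b_i\rceil-1)E_i$. Suppose $\sum_{i\in J}(b_i-1)\le\kappa(h,C)$ whenever $J\ne\emptyset$, the $b_i$ $(i\in J)$ are integers, and $C$ is a component of $E_J$. Then $R^qf_*\cL\to R^qf_*(\cL|_N)$ is surjective for all $q$.
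\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to $\cL(-N)$, the boundary $B-N$, and $D=N$.
\end{proof}


\section{Injectivity for log varieties}

Let $X$ be a normal algebraic variety or a complex manifold, and $B$ an effective $\R$-divisor with $K_X+B$ $\R$-Cartier. Recall that $(X,B)$ is {\em dlt} if the coefficients of $B$ are at most $1$, and there is a projective log resolution whose exceptional locus is a union of divisors of positive log discrepancy.

\begin{thm}\label{dlt}
Let $(X,B)$ be log canonical, and $f\colon X\to Y$ proper, K\"ahler or algebraic. Suppose $\cL\langle-K_X-B\rangle$ has a semipositive metric. Let $D$ be an effective Cartier divisor supported by $B$, which contains no lc center. Then $R^qf_*\cL\to R^qf_*\cL(D)$ is injective in each of the following cases:
\begin{itemize}
\item[1)] $(X,B)$ is dlt;
\item[2)] $X$ is quasi-projective, and either $X$ has rational singularities or $q\le1$.
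\end{itemize}
\end{thm}

\begin{proof}
1) Let $\mu\colon X'\to X$ be a resolution as above. Write $\mu^*(K_X+B)=K_{X'}+S'+\Gamma$, where $S'$ is the strict transform of $\lfloor B\rfloor$. The coefficients of $\Gamma$ are less than $1$. Set
$$
\cL'=\mu^*\cL(-\lfloor\Gamma\rfloor),\qquad B'=S'+\{\Gamma\},\qquad D'=\mu^*D .
$$
Then $\cL'\langle-K_{X'}-B'\rangle$ is semipositive, and $D'$ contains no lc center of $(X',B')$. We check condition b) of Theorem~\ref{inj}.

For $0<\epsilon\ll1$, the divisor $Z=\lfloor\Gamma\rfloor-\lfloor\Gamma-\epsilon D'\rfloor$ is the sum of the components of $D'$ which do not appear in $B'$. Both $Z$ and $-\lfloor\Gamma\rfloor$ are effective and exceptional. Hence $\mu_*\cL'=\mu_*\cL'(Z)=\cL$. Locally over $X$, the bundles $G_J$ and $G_J(Z)$ are sums of line bundles, numerically equivalent over $X$ to
$$
K_{E_J}+\{\Gamma\}|_{E_J}\qquad\text{and}\qquad K_{E_J}+\{\Gamma-\epsilon D'\}|_{E_J},
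$$
respectively. The map $\mu$ is generically an embedding on each component of $E_J$. By relative Kawamata--Viehweg vanishing (see~\cite{Nak87} for the analytic case), these bundles have no higher direct images under $\mu$. The same follows for $\cL'$ and for $G_J(Z)/G_J$. In particular $R\mu_*\cL'=\cL$ and $\mu_*(\cL'(Z)/\cL')=0$.

Now $\cL'(Z)/\cL'$ has a filtration whose quotients are the $\mu_*$-acyclic sheaves $G_J(Z)/G_J$. Therefore $R\mu_*(G_J(Z)/G_J)=0$ for every $J$. This gives b) for $f\circ\mu$. We conclude by Theorem~\ref{inj} and the projection formula.

2) There is a projective log crepant birational morphism $\nu\colon(X_1,B_1)\to(X,B)$, with $(X_1,B_1)$ dlt and all exceptional divisors of coefficient $1$ in $B_1$ \cite[Theorem 10.4]{Fuj11}. As $D$ contains no lc center, $\nu^*D$ is supported by $\{B_1\}$, and 1) applies to it. It remains to see that $R^qf_*\cL\to R^q(f\nu)_*\nu^*\cL$ is injective. For $q\le1$ this follows from the Leray spectral sequence. If $X$ has rational singularities, then $R\nu_*\cO_{X_1}=\cO_X$ and the map is bijective.
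\end{proof}

For line bundles, the next statement is Fujino's conjecture, proved in \cite{CP23,CCM23,CCM24}.

\begin{cor}\label{enoki}
Let $X$ be a manifold, $f\colon X\to Y$ a proper K\"ahler morphism, and $S$ a reduced simple normal crossings divisor. Let $D$ be an effective divisor containing no lc center of $(X,S)$. Let $F$ be a hermitian vector bundle such that $F$ and $F\langle-\epsilon D\rangle$ are semipositive, for some $\epsilon>0$ and some metric on $\cO_X(D)$. Then $R^qf_*F(K_X+S)\to R^qf_*F(K_X+S+D)$ is injective for all $q$.
\end{cor}

\begin{proof}
By convexity we may decrease $\epsilon$. Locally over $Y$, the pair $(X,S+\epsilon D)$ is then dlt, and Theorem~\ref{dlt} applies.
\end{proof}


\section{Examples}

Let $X_0$ be a projective surface with a single singular point $o$. Suppose that near $o$ it is a hypersurface in $\bA^3$, whose projective tangent cone is a nonsingular plane curve $C$ of degree $d\ge 3$. The blow-up $\pi\colon\tilde X\to X_0$ of $o$ is nonsingular, with exceptional curve $C$. We have $\cO_C(-C)=\cO_C(1)$ and $\cO_C(K_C)=\cO_C(d-3)$, and every section of $\cO_C(a)$ is induced by a homogeneous polynomial. Induction on $a$ and the theorem on formal functions give:
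\begin{itemize}
\item[(i)] every regular function on $aC$ is induced by a polynomial;
\item[(ii)] $R^1\pi_*\cO(-aC)\to R^1\pi_*\cO$ is injective for $a\ge0$. Its source is zero for $a>d-3$, and is isomorphic to $H^1(C,\cO_C(K_C))=\C$ for $a=d-3$.
\end{itemize}
We denote by $(z,y)$ local coordinates on $\tilde X$ with $C=(z=0)$.

\subsection{The multiplicity bound}

\begin{proof}[Proof of Theorem~\ref{sharp}.1)]
Let $d=k+4$. The surface
$$
x_1(x_1^{d-1}+x_3^{d-1})+x_2^{d-1}(x_2-x_3^{k+2})=0
$$
has at the origin the nonsingular projective tangent cone $x_1^d+x_1x_3^{d-1}+x_2^d=0$. Compactify it and resolve the other singularities, to obtain $X_0$. Set $X=\tilde X$ and $E=C$.

Let $\Gamma_1,\Gamma_2\subset X$ be the strict transforms of the curves $x_1=x_2=0$ and $x_1=x_2-x_3^{k+2}=0$. They meet $C$ only at the point $P=[0:0:1]$. In the coordinates $z=x_3$, $y=x_2/x_3$ at $P$, their equations are $y=0$ and $y=z^{k+1}$. So near $C$, the line bundle of $M=\Gamma_1-\Gamma_2$ is glued from two trivial pieces by the function $1-z^{k+1}/y$. A partition of unity gives it a smooth metric, whose local weights near $C$ have the form $\re(z^{k+1}\psi)$ with $\psi$ smooth.

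Let $A$ be the pullback of a very ample divisor on $X_0$, with the Fubini--Study metric. Its curvature $\omega_A$ is positive outside $C$, and comparable to $|dz|^2+|z|^2|dy|^2$ near $C$. The form
$$
\partial\db(z^{k+1}\psi)=(k+1)z^kdz\wedge\db\psi+z^{k+1}\partial\db\psi
$$
has norm $O(|z|^{k-1})$ with respect to $\omega_A$, so it is bounded. Hence for $m\gg0$ the product metric $h$ on $N=M+mA$ has curvature at least $\omega_A$. In particular $h$ is semipositive, and $N$ is nef and big. The $y$-derivative of the weight of $A$ is a multiple of $z$, and that of the weight of $M$ lies in the ideal $(z,\bar z^{k+1})$. Therefore $\kappa(h,C)\ge k$.

Set $\cL=\cO_X(K_X+C+N)$. Since $N$ is nef and big, $H^0$ and $H^1$ of $\cO_X(-N)$ vanish. By Serre duality,
$$
H^1(X,\cL(aC))^\vee\simeq H^1(X,\cO_X(-N-(a+1)C))\simeq\Gamma(\cO_{(a+1)C}(-M)).
$$
For $a=0$ this space is $\C$. We claim that the restriction $\Gamma(\cO_{(k+2)C}(-M))\to\Gamma(\cO_C(-M))$ is zero.

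If not, $M$ is trivial on $(k+2)C$. So there are units $u_0$ on $(k+2)C\setminus P$ and $u_1$ near $P$, with $u_0=(1-z^{k+1}/y)u_1$. They glue to a unit on $(k+1)C$. By (i), after dividing by a polynomial we have $u_i=1+g_i$, where the $g_i$ are local sections of $\cO_C(-(k+1)C)\simeq\cO_C(K_C)$. Then $g_0-g_1=-z^{k+1}/y$. So $g_0$ is a meromorphic differential on $C$ with exactly one pole, which is simple. This contradicts the residue theorem.

Thus $\C\simeq H^1(X,\cL)\to H^1(X,\cL((k+1)C))$ is zero. Theorem~\ref{main} now forces $\kappa(h,C)=k$.
\end{proof}

\subsection{Metrics of finite regularity}

We deform a bundle whose Nakano form has a kernel of rank one, and keep parallel the form responsible for this kernel.

\begin{proof}[Proof of Theorem~\ref{sharp}.2)]
{\em Step 1: the surface.} Let $j\ge k+2$ be odd, and $d=3j+3$. Let $X_0\subset(\bP^1)^3$ be defined by a general combination of the monomials which have degree at most $d$ in each affine coordinate, and even total degree at least $d$. The only base point of this system is the origin $o$. So $X_0$ is a surface of the kind above. It is stable under $\iota(x)=-x$, and $o$ is its only fixed point. On $\tilde X$ we may choose coordinates with $\iota(z,y)=(-z,y)$. The quotient $\sigma\colon\tilde X\to X=\tilde X/\iota$ is a double cover of a nonsingular surface, branched along $E=\sigma(C)$.

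Let $G$ be an ample line bundle on $X_0$, linearized so that $\iota$ acts by $-1$ on the fiber at $o$. Let $A=G^m$, with $m$ even and large. Let $s_0$ be an invariant section of $A$ with $s_0(o)\ne0$, and $s_1,\ldots,s_N$ a basis of the anti-invariant sections of $A\otimes\mathfrak m_o^j$. By Serre's theorems on $X_0$ and $X_0/\iota$, we may suppose that $H^2(X_0,A\otimes G^{-1})=0$, that $s_1,\ldots,s_N$ generate the $1$-jets of $A$ outside $o$, and that they span $\mathfrak m_o^j/\mathfrak m_o^{j+1}$. Then $s=(s_0,\ldots,s_N)$ defines a morphism $\phi\colon\tilde X\to\bP^N$, which is an immersion outside $C$. From now on all bundles are pulled back to $\tilde X$.

Linearize $W=A^{\oplus(N+1)}$ so that $s$ is invariant, and give $G$ the metric for which $|s|=1$. Then $V=W/\cO s$ is $\phi^*T_{\bP^N}$, with the Fubini--Study metric. The form $\nabla s$ is orthogonal to $s$, and its image in $V$ is the holomorphic $1$-form $v=d\phi$. Near $C$, the classes of $s_0$ placed in the last $N$ summands of $W$ form an anti-invariant frame of $V$, and an $m$-th root of $s_0$ is an anti-invariant frame of $G$. Since $|\cO_C(j)|$ is very ample,
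\begin{equation}\label{vlocal}
v=z^j\Big(v_1\frac{dz}{z}+v_2\,dy\Big),
\end{equation}
with $v_1,v_2$ holomorphic and pointwise independent. So $\omega=\phi^*\omega_{FS}$ is comparable to $|z|^{2j}(|dz/z|^2+|dy|^2)$.

{\em Step 2: the bundle.} By (ii), $R^1\pi_*G^{-1}(-3jC)\simeq\C$. The action of $\iota$ on it is trivial, as $3j$ is odd. Represent a generator by an invariant $\db$-closed $(0,1)$-form $\eta_0$ near $C$. Its class in $R^1\pi_*G^{-1}$ is non-zero. The map $H^1(\tilde X,W\otimes G^{-1})\to R^1\pi_*(W\otimes G^{-1})$ is surjective, because $H^2(X_0,A\otimes G^{-1})=0$. So there is an invariant $\db$-closed $(0,1)$-form $\xi$ on $\tilde X$, with values in $W\otimes G^{-1}$, which equals $s\otimes\eta_0$ near $C$.

For $t\ge0$, let $W_t$ be the bundle $W\oplus G$ with the holomorphic structure
$$
\db_t(w,g)=(\db w+t\xi g,\db g).
$$
Let $V_t=W_t/\cO(s,0)$. As a smooth bundle $V_t=V\oplus G$, and $V$ is a holomorphic subbundle. Near $C$ the splitting is holomorphic.

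The smooth functional $(w,g)\mapsto\langle w,s\rangle$ on $W_t$ takes the value $1$ on $(s,0)$. Its $\db$-derivative therefore descends to an invariant $\db$-closed $(0,1)$-form $\beta_t$ with values in $V_t^\vee$. Explicitly,
$$
\beta_t(x,g)=\{x,v\}-t\,\eta(g),\qquad\text{where }\eta=\langle\xi,s\rangle .
$$
Near $C$ we have $\eta=\eta_0$. So for $t>0$ {\em the class of $\beta_t$ in $R^1\pi_*V_t^\vee$ is non-zero.}

{\em Step 3: the metric.} Outside $C$ there is a unique smooth map $\alpha\colon G\to V$, with values in the image of $d\phi$, such that $\{\alpha g,v\}=\eta(g)$. Define an invariant metric on $V_t$, outside $C$, by
$$
|(x,g)|_t^2=|x-t\alpha g|^2+|g|^2 .
$$
Then $\beta_t=\{\cdot,(v,0)\}_t$. Since $\db\beta_t=0$, the holomorphic form $(v,0)$ is killed by the $(1,0)$-connection of this metric. The computation \eqref{null}, with $J=\emptyset$, shows that the line $\mathcal N$ spanned by
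$$
\partial_1\otimes v(\partial_2)-\partial_2\otimes v(\partial_1)
$$
lies in the kernel of the Nakano form $\theta_t$, for all $t$. Here $\partial_1,\partial_2$ is any local frame of $T_{\tilde X}$.

We measure tensors with $\omega$ and $|\cdot|_0$. The Nakano form of $T_{\bP^N}$ is $|\tau|^2+\langle\tau,\tau^{\rm tr}\rangle$, where $\tau^{\rm tr}$ is the transpose. Its eigenvalues on $T_{\tilde X}\otimes V$ are $0$ on $\mathcal N$, $2$ on $S^2T_{\tilde X}$, and $1$ on $T_{\tilde X}\otimes T_{\tilde X}^\perp$. On $T_{\tilde X}\otimes G$ we have $\theta_0(\tau,\tau)=|\tau|^2/m$. Thus $\theta_0(\tau,\tau)\ge|\tau|^2/m$ on $\mathcal N^\perp$.

We claim that $\theta_t-\theta_0=O(t)$, uniformly on $\tilde X\setminus C$. This needs proof only near $C$. Write $O_*(|z|^a)$ for a function which is $O(|z|^a)$ together with all its derivatives in the coordinates $(\log z,y)$. By \eqref{vlocal}, $\alpha$ is $z^{3j}\bar z^{-j}$ times a smooth map. So in the frames of Step 1, the matrices $h_t$ of our metrics satisfy
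\begin{equation}\label{est}
h_0=1+O_*(|z|^{2j}),\qquad h_t-h_0=t\,O_*(|z|^{2j}),
\end{equation}
uniformly for $t\le1$. In the coordinates $(\log z,y)$ the curvatures differ by $t\,O(|z|^{2j})$, while $\omega$ is comparable to $|z|^{2j}$ times the euclidean metric. This proves the claim.

Fix a small $t>0$. Then $\theta_t$ is positive on $\mathcal N^\perp$ and has $\mathcal N$ in its kernel. Hence $\theta_t\ge0$.

{\em Step 4: descent.} The involution acts trivially on the fibers of $V_t(C)$ along $C$. So $V_t(C)=\sigma^*F$ for a vector bundle $F$ on $X$. Our frames, divided by $z$, give a frame of $F$. In it the metric has matrix $h_t/|\zeta|$, where $\zeta=z^2$ is an equation of $E$. By \eqref{est}, $h_t$ is of class $C^{j-1}$ in $(\zeta,y)$. Set $\cL=F(K_X)$. We have constructed a semipositive metric of class $C^{k+1}$ on $\cL\langle-K_X-\frac12E\rangle$.

Since $\sigma^*\cL=V_t(K_{\tilde X})$, the map $H^1(X,\cL)\to H^1(X,\cL(aE))$ is dual to
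$$
H^1(\tilde X,V_t^\vee(-2aC))^\iota\to H^1(\tilde X,V_t^\vee)^\iota .
$$
Let $2a>3j$. As $V_t$ is trivial near $C$, (ii) gives $R^1\pi_*V_t^\vee(-2aC)=0$. By Step 2, the class of $\beta_t$ is not in the image of the last map. So $H^1(X,\cL)\to H^1(X,\cL(aE))$ is not injective.
\end{proof}


\section{Questions}

The bundle of Theorem~\ref{sharp}.2) has large rank. We have neither a proof nor a counterexample for non-smooth metrics in rank one.

\begin{question}
Let $X$ be compact K\"ahler, and $B$ a boundary with simple normal crossings support and $\lfloor B\rfloor=0$. Let $L$ be a line bundle such that $L-K_X-B$ has a metric with bounded plurisubharmonic weights. Is $H^q(X,L)\to H^q(X,L+D)$ injective for every effective $D$ supported by $B$?
\end{question}

\begin{question}
Does Theorem~\ref{dlt} hold for all $q$ when the log canonical singularities of $X$ are not rational?
\end{question}


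\end{document}
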